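\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title[Parametric Coarea Inequality]{Parametric Coarea Inequality with no dependence on the number of parameters}
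\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Parametric Coarea Inequality for $k$-cycles in $n$-manifolds, with integer or mod $q$ coefficients, whose bounds do not depend on the number of parameters. For $p$-parameter families of mod $2$ $1$-cycles of length at most $L$, we bound the number of boundary points by $C\min\{p,L^2\}$, which is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact smooth Riemannian $n$-manifold with nonempty boundary $\Sigma$, and let $G$ be $\Z$ or $\Z_q$. We write $\mathcal I_k(M;G)$ for the space of $k$-chains and $\mathcal Z_k(M,\Sigma;G)$ for the space of relative $k$-cycles, both with the topology of the flat norm $\cF$. The mass $\mass(\tau)$ of a relative cycle gives no control on the boundary of a chain representing it. For a single cycle this is easily repaired: by the Coarea Inequality, cutting $\tau$ at a suitable distance $s<r$ from $\Sigma$ leaves a boundary of mass at most $\mass(\tau)/r$.

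In a family the cut cannot be chosen continuously, as one sees by moving a tight spiral towards $\Sigma$. Guth and Liokumovich \cite{GL} proposed to modify the family near $\Sigma$ instead, spending a little mass to obtain a continuous family of chains with controlled boundary. They proved such a Parametric Coarea Inequality for $1$-cycles in dimension $3$, and conjectured one in all dimensions. Staffa extended their result as follows.

\begin{theorem}[Staffa \cite{St1}]\label{Thm Staffa}
Let $n\geq4$ and $\alpha\in(0,1)$, and let $p$ be large. Every continuous family $F:X^p\to\mathcal Z_1(M,\Sigma;\Z_2)$ without concentration of mass has a perturbation which is represented by a continuous family of chains $F'$ with
\begin{align*}
\mass(F'(x))&\leq(1+\gamma_p)\mass(F(x))+c\Vol(\Sigma)\,p^{\frac{n-2}{n-1}+\alpha},\\
\mass(\partial F'(x))&\leq c\Vol(\Sigma)\,p^{1+\alpha}.
\end{align*}
Here $c=c(n)$ and $\gamma_p\to0$ as $p\to\infty$.
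\end{theorem}

These inequalities led to the Weyl law for $1$-cycles \cite{GL,St2}. Wu \cite{Wu} later proved the Weyl law for every $k$, using a deformation of glued families in place of a bound on their boundaries. All these works use cancellation mod $2$, and their estimates deteriorate as the number of parameters grows, even if the mass stays bounded. Our main result is that the mass alone controls the boundary, in every dimension and also over the integers.

\begin{theorem}[Parametric Coarea Inequality]\label{Thm main}
Let $1\leq k\leq n-1$, $\theta=\frac{n-k}{n-1}$ and $\gamma\in(0,1)$. There is a constant $C_\gamma=C(M,G,\gamma)$ with the following property. Let $X$ be a compact metric space, let $L\geq1$, and let $F:X\to\mathcal Z_k(M,\Sigma;G)$ be continuous with $\mass(F(x))\leq L$. Then there is a continuous $F':X\to\mathcal I_k(M;G)$ with $\spt\partial F'(x)\subseteq\Sigma$ such that:
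\begin{enumerate}
\item[(1)] $F'(x)=F(x)$ outside the $\gamma$-neighborhood of $\Sigma$. As families of relative cycles, $F'$ and $F$ are homotopic and $\cF(F'(x)-F(x))\leq\gamma\mass(F(x))$.
\item[(2)] $\mass(F'(x))\leq(1+\gamma)\mass(F(x))+\gamma L$.
\item[(3)] $\mass(\partial F'(x))\leq C_\gamma L^{1+\theta}$.
\end{enumerate}
If $X$ is a finite complex of dimension at most $p$, $p\geq1$, we can replace (3) by
\begin{enumerate}
\item[(3$'$)] $\mass(\partial F'(x))\leq C_\gamma\big(L+L^{1-\theta/k}p^{\theta/k}\big)$.
\end{enumerate}
If in addition $G$ is finite, we can replace (2) and (3) by
\begin{enumerate}
\item[(2$''$)] $\mass(F'(x))\leq(1+\gamma)\mass(F(x))+\gamma\min\{L,p^{\frac{n-k-1}{n-1}}\}$,
\item[(3$''$)] $\mass(\partial F'(x))\leq C_\gamma p^{\theta}$.
\end{enumerate}
\end{theorem}

There is no hypothesis on concentration of mass. One may even take for $X$ the set of all relative cycles of mass at most $L$. The powers of $p$ in (2$''$) and (3$''$) are those predicted in \cite{GL}. For integer cycles, (3$'$) gives the same bound $C_\gamma p^\theta$ when $L\leq p^{\frac{n-k}{n}}$. In the setting of Theorem \ref{Thm Staffa} we obtain the following, by using (2$''$), (3$''$) when $p\leq L^2$ and (2), (3) otherwise.

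\begin{corollary}\label{Cor}
Let $k=1$, $n\geq3$, $G=\Z_2$, and let $X$ be a finite complex of dimension at most $p$. Then $F'$ can be chosen to satisfy (1) and
\[
\mass(F'(x))\leq(1+\gamma)\mass(F(x))+\gamma\min\{L,p^{\frac{n-2}{n-1}}\},\qquad
\mass(\partial F'(x))\leq C_\gamma\min\{p,L^2\}.
\]
\end{corollary}

Letting $\gamma$ tend to $0$ slowly with $p$, at a rate depending on $M$ and $\alpha$, recovers both estimates of Theorem \ref{Thm Staffa}. The boundary estimate in the corollary is optimal in both variables, by our second theorem.

\begin{theorem}\label{Thm optimal}
Let $M$ be the unit ball of $\R^n$ and $G=\Z_2$. For all large $p$ and $L$ there is a family $F$ of relative $k$-cycles of mass at most $L$, over a finite complex of dimension at most $p$, with the following property. If $F'$ is a continuous family of chains with boundary in $\Sigma$, homotopic to $F$ as a family of relative cycles, then
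\[
\sup_x\mass(\partial F'(x))\geq c(n)\min\{p,L^{k+1}\}^{1/k}\qquad\text{for }k=1\text{ and }k=n-1.
\]
For the other values of $k$, the same holds with exponent $\frac1k-\varepsilon$ and a constant $c(n,\varepsilon)>0$, for every $\varepsilon>0$.
\end{theorem}

Thus the mod $2$ bound $\min\{p^\theta,L^{1+\theta}\}$ is sharp for curves and for hypersurfaces. For $2\leq k\leq n-2$ the best exponent in (3) lies between $1+\frac1k$ and $1+\theta$, and we do not determine it. We make no claim of optimality over $\Z$.

\begin{remark}
In \cite{St1} the flat distance from $F'$ to $F$ is stated to be an arbitrary $\varepsilon>0$. An error which grows with the mass, as in (1), is in fact unavoidable. In $T^{n-1}\times[0,1]$, $n\geq3$, let $\tau$ consist of $m$ well separated semicircles of radius $s=L/(\pi m)$ with endpoints on $\Sigma$. Suppose that mod $2$ chains with mass at most $L'$ and at most $B$ boundary points converge to $\tau$ as relative cycles. A subsequence converges to $\tau+H$ with $\spt H\subseteq\Sigma$. The open balls of radius $s$ about the $2m$ endpoints are disjoint, and all but $B$ of them contain a length $s$ of $H$. So $L'\geq L+(2m-B)s$, which tends to $(1+\frac2\pi)L$ as $m\to\infty$.
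\end{remark}

Section \ref{Sec prelim} contains the approximation results we need. In Section \ref{Sec sketch} we outline the argument for $1$-cycles and indicate where its ingredients come from. Theorem \ref{Thm main} is proved in Section \ref{Sec proof}, and Theorem \ref{Thm optimal} in Section \ref{Sec optimal}.

\section{Preliminaries}\label{Sec prelim}

Up to Section \ref{Sec interpolation} we work in $\R^N$, with $1\leq k<N$, and the constants $c,C>0$ depend only on $N$ and $G$. We write $B_r(E)$ for the $r$-neighborhood of a set $E$.

\subsection{Flat chains}

Chains are compactly supported flat chains of finite mass with coefficients in $G$; see \cite{Fed,Fl}. The mass measure of $T$ is $\|T\|$, and $\mathcal I_j$ consists of the $j$-chains whose boundary also has finite mass. Relative cycles are chains with boundary supported in $\Sigma$, modulo chains supported in $\Sigma$. Their mass is that of their restriction to the interior. We use three standard facts.
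\begin{itemize}
\item For $U$ open, $T\mapsto\|T\|(U)$ is lower semicontinuous.
\item A cycle $T$ in a fixed ball bounds a chain in that ball of mass at most $C'\cF(T)$, where $C'$ depends on the ball.
\item The chain $f_\#T$ is jointly continuous under uniform convergence of $f$ and flat convergence of $T$, provided that $\Lip f$, $\mass(T)$ and $\mass(\partial T)$ stay bounded.
\end{itemize}

\begin{definition}
Let $X$ be a compact metric space. A \emph{family} over $X$ is a flat continuous map $T$ from $X$ to the $k$-cycles of $\R^N$, with bounded masses and with supports in a fixed ball. We denote by $\cL(X)$ the set of continuous maps $(x,y)\mapsto\Phi_x(y)$ from $X\times\R^N$ to $\R^N$ such that each $\Phi_x$ is $1$-Lipschitz and $\|\Phi-\id\|_\infty<\infty$. It is complete in the uniform distance.
\end{definition}

\subsection{Triangulations of variable mesh}

Let $m:\R^N\to(0,1]$ be $1$-Lipschitz and bounded away from $0$. The maximal dyadic cubes $D$ with $4\diam D\leq\min_Dm$ form a Whitney decomposition. Coning from the centers of its faces, in order of increasing dimension, gives a triangulation $\cT=\cT_0$, which we say has \emph{mesh $m$}. Let $\cT_i$ be its $2^i$-fold edgewise subdivision \cite{EG}. Then $\cT_{i+1}$ refines $\cT_i$, and all the simplices fall into finitely many similarity classes, depending only on $N$.

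In any of these triangulations, $Q$ denotes a closed $N$-simplex and $\ell(Q)$ its diameter. In $\cT_i$ we have $c\,2^{-i}m\leq\ell(Q)\leq C2^{-i}m$ on $Q$. For a union $K$ of $N$-simplices, let $K^+$ be the union of the $N$-simplices meeting $K$, and put
\[
w(K)=\sum_{Q\subseteq K}\ell(Q)^k .
\]
Let $Q^*$ be the interior of the set obtained from $Q$ by applying the operation $+$ a total of $N+1$ times. The sets $Q^*$ have bounded overlap and diameter at most $C\ell(Q)$.

We need the Deformation Theorem in the following local form. It comes from the usual radial projections, performed one simplex at a time; see \cite[4.2.9, 4.2.26]{Fed} and \cite[Section 2.3]{Yo}.

\begin{lemma}\label{Lemma FF}
Let $Z\in\mathcal I_j(\R^N)$ have simplicial boundary. Then $Z=P+\partial S$, where $P$ is simplicial, $S\in\mathcal I_{j+1}(\R^N)$, and for every $Q$
\[
\|P\|(Q)\leq C\|Z\|(Q^+),\qquad\|S\|(Q)\leq C\ell(Q)\|Z\|(Q^+).
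\]
In particular there is $\kappa_0=\kappa_0(N,G)>0$ such that no face of $Q$ occurs in $P$ when $\|Z\|(Q^+)\leq\kappa_0\ell(Q)^j$.
\end{lemma}

Fix $\kappa=\kappa(N,G)>0$ so small that for every $Q$ in $\cT_{i+1}$
\begin{equation}\label{Eq kappa}
\kappa\sum_{Q'}\ell(Q')^{k+1}\leq\kappa_0\,\ell(Q)^{k+1},
\end{equation}
where $Q'$ runs over the $N$-simplices of $\cT_i$ and of $\cT_{i+1}$ that meet $Q$.

\subsection{Roundings}

\begin{definition}
A \emph{rounding of weight at most $L$} of a family $T$ is a finite collection of triples $(X_\alpha,P_\alpha,K_\alpha)$. Here the $X_\alpha$ are closed sets covering $X$, the $P_\alpha$ are simplicial $k$-cycles, and the $K_\alpha$ are finite unions of $N$-simplices. We require that:
\begin{enumerate}
\item $w\big(\bigcup\{K_\alpha:x\in X_\alpha\}\big)\leq L$ for every $x$;
\item for $x\in X_\alpha$ we have $T(x)-P_\alpha=\partial S$ for some $S$ with $\|S\|(Q)\leq\kappa\ell(Q)^{k+1}$ whenever $Q\not\subseteq K_\alpha$.
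\end{enumerate}
\end{definition}

The next lemma is a local version of Almgren's construction \cite{Alm}.

\begin{lemma}\label{Lemma model}
Let $T$ be a family over $X$ of mass at most $L$. Fix one of the above triangulations, with $\ell(Q)\leq\rho$ for all $Q$. Let $\{X_v\}$ be a finite cover of $X$ by nonempty closed sets of sufficiently small diameter. Then there are finite unions $K_v$ of $N$-simplices, and a chain map $A$ sending each $j$-simplex $\sigma$ of the nerve of the cover to a simplicial $(k+j)$-chain, such that:
\begin{enumerate}
\item $A(\sigma)$ is supported in $K_\sigma=\bigcup_{v\in\sigma}K_v$.
\item If $x\in X_v$, then $\|A(v)\|(Q)\leq C\|T(x)\|(Q^*)$ for all $Q$, and $\ell(Q)^k\leq C\|T(x)\|(Q^*)$ for all $Q\subseteq K_v$.
\item The triples $(X_v,A(v),K_v)$ form a rounding of weight at most $CL$, and $\cF(T(x)-A(v))\leq CL\rho$ for $x\in X_v$.
\end{enumerate}
\end{lemma}

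\begin{proof}
Let $\varepsilon>0$. By lower semicontinuity, each $x_0\in X$ has a neighborhood on which $\cF(T(x)-T(x_0))<\varepsilon$ and $\|T(x_0)\|(Q^*)\leq2\|T(x)\|(Q^*)$ for all $Q$. If the cover is fine enough, each $X_v$ lies in the neighborhood of some point $x_v$. Put $\mathcal A(v)=T(x_v)$. For $1\leq\dim\sigma\leq N-k$, choose inductively a chain $\mathcal A(\sigma)$ with boundary $\mathcal A(\partial\sigma)$ and mass at most $C'\varepsilon$. Here and below $C'$ is independent of $\varepsilon$ and of the cover.

We define $A(\sigma)$ and $S(\sigma)$ by induction on $j=\dim\sigma\leq N-k$, applying Lemma \ref{Lemma FF} to write
\[
Z(\sigma):=\mathcal A(\sigma)-S(\partial\sigma)=A(\sigma)+\partial S(\sigma).
\]
This is possible because $\partial Z(\sigma)=A(\partial\sigma)$ is simplicial. For $j>N-k$ set $A(\sigma)=0$. Since there are no nonzero $N$-cycles, $A$ is a chain map. Iterating the estimate for $S$ in Lemma \ref{Lemma FF} gives
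\[
\|Z(\sigma)\|(Q^+)\leq C\ell(Q)^j\sum_{v\in\sigma}\|T(x_v)\|(Q^*)+C'\varepsilon .
\]
Let $K_v$ be the union of the $Q$ with $\|T(x_v)\|(Q^*)>\kappa'\ell(Q)^k$. Choose $\kappa'=\kappa'(N,G)$ small, and then $\varepsilon$ small compared with the smallest simplex. The last assertion of Lemma \ref{Lemma FF} now gives (1), and (2) follows from the choice of $x_v$.

For $x\in X_v$ we have $T(x)-A(v)=\partial(S(v)+S')$ with $\mass(S')\leq C'\varepsilon$. Moreover $\mass(S(v))\leq CL\rho$, and $\|S(v)\|(Q)\leq C\kappa'\ell(Q)^{k+1}$ for $Q\not\subseteq K_v$. The bound on the weight follows from (2) and the bounded overlap of the $Q^*$. This proves (3).
\end{proof}

\section{Motivation and sketch of the proof when $k=1$}\label{Sec sketch}

Suppose that each cycle of a family consists of at most $D$ segments, which move continuously and are never parallel to a fixed hypersurface. Cutting along that hypersurface produces a continuous family with at most $CD$ endpoints. So we try to bound the number of segments.

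A cycle of length $L$ can be pushed into $CL/\rho$ simplices of size $\rho$. For $\rho=c/L$, the $2$-skeleton of these simplices has small area. We reduce this area to zero by a $1$-Lipschitz map close to the identity. The image of the pushed cycle then depends only on which simplices are occupied and on a homology class. Hence $CL^2$ parameters are enough to describe it.

Next, a family with $d$ parameters can be replaced by one which is simplicial except for $Cd$ small moving pieces. The reason is that the cycles with more pieces fill cells of dimension greater than $d$, which the family can avoid. The old and new families differ by boundaries of chains of small area. Collapsing these chains too makes the two families agree away from the cut.

These steps multiply the length by a constant. To make this harmless, we begin by moving almost all the length out of a thin collar of $\Sigma$, and we carry out the construction there. When $k\geq2$ we also corrugate the cutting hypersurface, so that the slices can be shrunk.

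Several ingredients have classical sources. The collapsing maps are built from the Brenier map, as in the transport proof of the isoperimetric inequality; see \cite{Vi}. For related results on compressing a single null set by $1$-Lipschitz maps, see G\'asp\'ar \cite[Corollary 1.15]{Ga}. The moving pieces give a geometric form of the Dold--Kan construction, and their cells are those of Fox and Neuwirth \cite{FN}. Bounding the non-simplicial part of a family by its dimension goes back to Guth's bend-and-cancel construction \cite{Gu}, and interpolation by homotheties is used in \cite{GL,St1}. The corrugations are in the spirit of Nash \cite{Na}.

\section{Parametric Coarea Inequality for $k$-cycles in $n$-manifolds}\label{Sec proof}

\subsection{Collapsing sets of small volume}

\begin{lemma}\label{Lemma collapse}
Let $\tau_1,\dots,\tau_s\subseteq\R^N$ be $j$-simplices, $j\geq1$, and let $X_1,\dots,X_s$ be closed subsets of a compact metric space $X$. Suppose that $\sum_{i:x\in X_i}\cH^j(\tau_i)\leq V$ for all $x$. For every $f\in\cL(X)$ there is $\Phi\in\cL(X)$ such that $\|\Phi-\id\|_\infty\leq CV^{1/j}$ and $\cH^j(\Phi_xf_x(\tau_i))=0$ whenever $x\in X_i$.
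\end{lemma}

\begin{proof}
Let $J$ denote the $j$-dimensional Jacobian, and consider on $\cL(X)$ the functional
\[
E(\Phi)=\sup_x\sum_{i:x\in X_i}\int_{\tau_i}J(\Phi_xf_x).
\]
It is lower semicontinuous, because area is, and $E(\id)\leq V$. We claim that whenever $E(\Phi)>0$ there is $\Phi'\neq\Phi$ with
\begin{equation}\label{Eq descent}
\|\Phi'-\Phi\|_\infty\leq C_1\big(E(\Phi)^{1/j}-E(\Phi')^{1/j}\big),
\end{equation}
where $C_1=C_1(N)$. By Ekeland's principle \cite{Ek}, there is $\Phi$ within $C_1V^{1/j}$ of the identity for which no such $\Phi'$ exists. So the claim gives $E(\Phi)=0$, and the lemma follows from the area formula.

Write $E=E(\Phi)>0$ and $B_x=\bigcup_{i:x\in X_i}\Phi_xf_x(\tau_i)$. Fix $x_0$, and let $\pi_P$ be the projection onto a coordinate $j$-plane $P$. The compact set $\pi_P(B_{x_0})$ lies in a nonempty bounded open set $U\subseteq P$ of measure at most $2E$. By the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vi}, there is a convex function $u$ on $P$ whose gradient maps $U$ to the centered ball of the same measure, with $\det D^2u=1$ almost everywhere in $U$. We may take $u$ to be $CE^{1/j}$-Lipschitz on all of $P$. Then $\Delta u\geq j$ almost everywhere in $U$, and by convexity also in the sense of distributions. Mollifying, we get a smooth convex function $u_P$ with bounded Hessian such that $|\nabla u_P|\leq CE^{1/j}$, and $\Delta u_P\geq1$ near $\pi_P(B_{x_0})$.

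Let $\varphi=\sum_Pu_P\circ\pi_P$. Given a $j$-plane $\Pi$, the Cauchy--Binet formula provides $P$ such that all singular values of $\pi_P|_\Pi$ are at least $\binom Nj^{-1/2}$. Therefore
\begin{equation}\label{Eq trace}
\tr_\Pi D^2\varphi\geq c\qquad\text{for every $j$-plane }\Pi
\end{equation}
on a neighborhood of $B_{x_0}$. Since the $X_i$ are closed, this neighborhood contains $B_x$ for $x$ near $x_0$. All these conditions on $\varphi$ are convex. A partition of unity on $X$ thus gives convex functions $\varphi_x$, continuous in $x$ and with uniformly bounded Hessians, such that $|\nabla\varphi_x|\leq CE^{1/j}$ and \eqref{Eq trace} holds on $B_x$.

For small $\lambda>0$ the map $g_x=\id-\lambda\nabla\varphi_x$ has a symmetric differential with $0\leq Dg_x\leq I$, so it is $1$-Lipschitz. At points of $B_x$, the inequality of arithmetic and geometric means bounds its Jacobian along any $\Pi$:
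\[
J^2=\det\big((Dg_x)^2|_\Pi\big)\leq\det\big(Dg_x|_\Pi\big)\leq(1-c\lambda/j)^j ,
\]
where the restrictions are those of quadratic forms. So $\Phi'_x=g_x\Phi_x$ satisfies $E(\Phi')^{1/j}\leq(1-c\lambda/2j)E^{1/j}$ and $\|\Phi'-\Phi\|_\infty\leq C\lambda E^{1/j}$. This proves \eqref{Eq descent}.
\end{proof}

Applying the lemma at every scale, we can make a family equal to its rounding.

\begin{proposition}\label{Prop identify}
Let $\cT$ have mesh $m$, and suppose that $m\leq\rho$ outside a closed set $W$, possibly empty. Let $T$ be a family over $X$ of mass at most $L$, with a rounding $(X_\alpha,P_\alpha,K_\alpha)$ in $\cT$ of weight at most $L$. For every $f\in\cL(X)$ there is $\Phi\in\cL(X)$ such that $\|\Phi-\id\|_\infty\leq C(L\rho)^{\frac1{k+1}}$ and
\[
\spt(\Phi_xf_x)_\#(T(x)-P_\alpha)\subseteq\Phi_xf_x(W)\qquad\text{for }x\in X_\alpha .
\]
\end{proposition}

\begin{proof}
Call the given rounding level $0$. For each level $i\geq1$ take the rounding in $\cT_i$ given by Lemma \ref{Lemma model}. Let $\alpha$ and $\beta$ be indices of levels $i$ and $i+1$ with $X_\alpha\cap X_\beta\neq\emptyset$. Using a point of this intersection, we can write $P_\alpha-P_\beta=\partial(S_\beta-S_\alpha)$, with $S_\alpha,S_\beta$ as in the definition of rounding. Apply Lemma \ref{Lemma FF} in $\cT_{i+1}$ to $S_\beta-S_\alpha$. We get a simplicial chain $B_{\alpha\beta}$ with boundary $P_\alpha-P_\beta$. By \eqref{Eq kappa}, it involves only faces of $N$-simplices that meet $K_\alpha\cup K_\beta$.

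For a $(k+1)$-simplex $\tau\not\subseteq W$ of $\cT_{i+1}$, let $X_\tau$ be the union of the sets $X_\alpha\cap X_\beta$ such that $\tau$ occurs in $B_{\alpha\beta}$. Each $Q\supseteq\tau$ has $\ell(Q)\leq C2^{-i}\rho$. The bounds on the weights therefore give
\[
\sum_{\tau:x\in X_\tau}\cH^{k+1}(\tau)\leq C2^{-i}\rho L .
\]
By Lemma \ref{Lemma collapse} we can choose successively $g^i\in\cL(X)$, within $C(2^{-i}\rho L)^{\frac1{k+1}}$ of the identity, so that $g^i_x\cdots g^0_xf_x(\tau)$ is $\cH^{k+1}$-null for $x\in X_\tau$. The compositions $g^i\cdots g^0$ converge to some $\Phi\in\cL(X)$ with the required displacement. For each $i$, $\Phi$ is $g^i\cdots g^0$ followed by an element of $\cL(X)$, so all these sets stay null.

Given $x\in X_\alpha$, choose at each level $i$ an index $\alpha_i$ with $x\in X_{\alpha_i}$, where $\alpha_0=\alpha$. Then $(\Phi_xf_x)_\#(P_{\alpha_i}-P_\alpha)$ is supported in the closed set $\Phi_xf_x(W)$. We conclude because $P_{\alpha_i}\to T(x)$.
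\end{proof}

\subsection{Reducing the number of parameters}

\begin{proposition}\label{Prop reduce}
Let $T$ be a family over $X$ of mass at most $L$. Let $0<\rho\leq1$ and $\delta=C\rho+C(L\rho)^{\frac1{k+1}}$. There are a finite simplicial complex $Y$ of dimension at most $CL\rho^{-k}$, a continuous map $\pi:X\to Y$, a family $T^*$ over $Y$ of mass at most $CL$, and $\Phi^1,\Phi^2\in\cL(X)$ within $\delta$ of the identity, such that
\begin{equation}\label{Eq reduce}
\Phi^1_{x\#}T(x)=\Phi^2_{x\#}T^*(\pi x),\qquad\|T^*(\pi x)\|(E)\leq C\|T(x)\|(B_\delta(E))
\end{equation}
for all $x\in X$ and all Borel sets $E$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lemma model} with constant mesh $\rho$. Let $\mathcal Q$ be the set of $N$-simplices in $\bigcup_vK_v$, and put $X_Q=\bigcup\{X_v:Q\subseteq K_v\}$. Each point of $X$ lies in at most $d=CL\rho^{-k}$ of the closed sets $X_Q$. By compactness, the same is true of small neighborhoods of these sets. Let $Z$ be the subcomplex of the cube $[0,1]^{\mathcal Q}$ on which at most $d$ coordinates are nonzero. Then there is a continuous $\psi:X\to Z$ with $\psi_Q=1$ on $X_Q$.

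For $z\in Z$ let $K(z)=\bigcup\{Q:z_Q=1\}$. The $(k+1)$-skeleton of $K(z)$ has volume at most $CL\rho$, and the sets $\{z_Q=1\}$ are closed. By Lemma \ref{Lemma collapse} there is $f\in\cL(Z)$, within $C(L\rho)^{\frac1{k+1}}$ of the identity, such that $f_z$ maps this skeleton to a null set. Hence simplicial $k$-cycles which are homologous in $K(z)$ have the same image under $f_{z\#}$.

Let $Z_v=\{z:K_v\subseteq K(z)\}$. Form $Y$ from the disjoint union of the $Z_v$ by identifying $(v,z)$ with $(v',z)$ whenever $A(v)$ and $A(v')$ are homologous in $K(z)$. The set $K(z)$ is constant on each open face of $Z$ and can only grow on its boundary. So the $Z_v$ are subcomplexes, and they are glued along subcomplexes. Thus $Y$ is a finite regular cell complex of dimension at most $d$, which we triangulate.

The formula $T^*(v,z)=f_{z\#}A(v)$ defines a family over $Y$ of mass at most $CL$. Put $\pi(x)=(v,\psi(x))$ for $x\in X_v$. This is well defined, and hence continuous, because $A([v,v'])$ is supported in $K_v\cup K_{v'}$. The inequality in \eqref{Eq reduce} follows from Lemma \ref{Lemma model}(2). Finally, Proposition \ref{Prop identify} with $W=\emptyset$ gives $\Phi^2$ such that $(\Phi^2_xf_{\psi(x)})_\#(T(x)-A(v))=0$ for $x\in X_v$. Take $\Phi^1_x=\Phi^2_xf_{\psi(x)}$.
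\end{proof}

\subsection{Definition of $\Gamma$}

Fix a triangulation $\cT$ of mesh $m$, and orient its simplices. Let $\mu^\tau_s$ be the homothety of ratio $s$ about the barycenter of a simplex $\tau$.

\begin{definition}
For a $(k+j)$-simplex $\tau$ and $t\in[0,1]^j$ we define a $k$-chain $[\tau;t]$ by induction on $j$, extending additively to simplicial chains at each step. For $j=0$ it is $\tau$. For $j\geq1$,
\[
[\tau;t_1,\dots,t_j]=(\mu^\tau_{t_j})_\#[\partial\tau;t_1,\dots,t_{j-1}].
\]
If $j\geq1$ and $t\in(0,1)^j$, we call $[\tau;t]$ a \emph{piece of level $j$}. Let $\Gamma$ be the group of cycles of the form $P+\sum_ig_i[\tau_i;t^i]$, where $P$ is a simplicial $k$-cycle, $g_i\in G$, and the sum is a finite sum of pieces. We give $\Gamma$ the flat topology.
\end{definition}

For $j\geq1$, the chain $[\tau;t]$ is a cycle, and therefore a boundary in $\tau$. It is a sum of at most $(N+1)!$ homothetic copies of $k$-faces of $\tau$, which move continuously with $t$. Since $\partial\partial=0$, every simplicial $(k+j)$-chain $b$ satisfies
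\begin{equation}\label{Eq relations}
\begin{gathered}
[b;t]=0\quad\text{if some $t_i=0$, or if $t_i=1$ for some $i<j$},\\
[b;t_1,\dots,t_{j-1},1]=[\partial b;t_1,\dots,t_{j-1}].
\end{gathered}
\end{equation}
A piece lies in the interior of its simplex. The smallest barycentric coordinate of any of its points determines $t_j$, and by induction that point determines all of $t$. So distinct pieces are disjoint, and every element of $\Gamma$ has a unique reduced expression.

\begin{definition}
Let $z\in\Gamma$. We record the pieces of $z$ in a simplex $\tau$ by a rooted tree. Its nodes of depth $i$ are the distinct initial segments $(t_1,\dots,t_i)$ of their parameters, and siblings are ordered by their last coordinate. Each leaf is labelled by the coefficient of its piece. If $G=\Z$, we replace a leaf with label $g$ by $|g|$ consecutive leaves labelled by the sign of $g$.

The \emph{type} of $z$ consists of its simplicial part $P$ and of these ordered labelled trees, with the coordinates forgotten. The \emph{size} of a type is the sum over its leaves of $(N+2)^{\text{depth}}$. Its \emph{dimension} is the number of nodes other than roots.
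\end{definition}

We identify a type $E$ with the set of elements having that type. Let $\Delta$ be the product of simplices with one factor $\{0\leq s_1\leq\dots\leq s_r\leq1\}$ for each node having $r\geq1$ children. Taking $s_i$ as the last coordinate of the $i$-th child gives a continuous map $\chi:\Delta\to\Gamma$. If $G=\Z$, call a facet $\{s_i=s_{i+1}\}$ \emph{free} when the two children are leaves of the same sign. If $G$ is finite, no facet is free. Let $\partial_0\Delta$ be the union of the facets that are not free.

\begin{lemma}\label{Lemma types}
The map $\chi$ sends $\Delta\setminus\partial_0\Delta$ bijectively onto $E$. It sends $\partial_0\Delta$ into finitely many types, each of which has smaller size, or equal size and smaller dimension. If there is a free facet, then $\partial_0\Delta$ is a retract of $\Delta$.
\end{lemma}

\begin{proof}
The first statement follows from the uniqueness of reduced expressions. If a coordinate reaches $0$ or $1$, then by \eqref{Eq relations} some piece of level $j$ vanishes, or becomes simplicial, or becomes at most $N+1$ pieces of level $j-1$. The size then drops. It also drops if two leaves meet on a facet that is not free. In the remaining case two interior nodes merge; then either the size drops, or the leaves are preserved and the dimension drops.

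Consider a factor with a free facet. Its facets that are not free include $\{s_1=0\}$, and they all contain the vertex opposite to the free facet. Their union is therefore contractible, so it is a deformation retract of the factor. It follows that $\partial_0\Delta$ is a deformation retract of $\Delta$.
\end{proof}

\begin{remark}\label{Rk topology}
By Lemma \ref{Lemma types}, any finite union of types lies in a finite union $\Gamma'$ which contains $\chi(\Delta)$ for each of its types. Since $\Gamma'$ is Hausdorff, it has the quotient topology from these compact sets $\Delta$. Two consequences will be used. First, a map on $\Gamma'$ is continuous if its composition with each $\chi$ is. Second, if $E\subseteq\Gamma'$ has maximal size, and maximal dimension for that size, then $\Gamma'$ is obtained from $\Gamma'\setminus E$ by attaching $\Delta$ along $\partial_0\Delta$.
\end{remark}

\subsection{Interpolation formula}\label{Sec interpolation}

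\begin{proposition}\label{Prop regular}
Let $T$ be a family of mass at most $L$ over a finite simplicial complex $Y$ of dimension at most $d$. There is a family $R$ over $Y$, with values in a finite union of types of $\Gamma$, such that:
\begin{enumerate}
\item $T-R$ has a rounding of weight at most $CL$ in which all the $P_\alpha$ vanish.
\item $R(y)$ is a sum of oriented $k$-simplices with coefficient $1$, each assigned to some $Q$ containing it. The number $\nu_Q$ assigned to $Q$ is zero unless $Q^*$ meets $\spt T(y)$, and
\[
\nu_Q\leq C\ell(Q)^{-k}\|T(y)\|(Q^*)+n_Q,\qquad\sum_Qn_Q\leq Cd .
\]
If $G$ is finite, then also $\nu_Q\leq C+n_Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Subdivide $Y$ finely and apply Lemma \ref{Lemma model} to the cover by closed stars of vertices. The nerve contains $Y$. For a simplex $\sigma$ of $Y$, let $\Gamma_\sigma$ consist of the elements of $\Gamma$ that are supported in $K_\sigma$ and are homologous there to $A(v)$, $v\in\sigma$. All the families we construct will map each $\sigma$ into $\Gamma_\sigma$. For such a family $R$, the triples $(\sigma,0,K_\sigma^+)$ form a rounding of $T-R$ of weight at most $CL$, by Lemma \ref{Lemma model}(2),(3). So (1) will hold.

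\textbf{Step 1: interpolation.} Let $\widehat\Gamma_\sigma$ be the abelian group generated by symbols $\langle b;t\rangle$, with $j\geq0$, $b\in C_j(\sigma;\Z)$ and $t\in[0,1]^j$. The symbols are additive in $b$ and subject to the relations \eqref{Eq relations}. Let $\deg:\widehat\Gamma_\sigma\to\Z$ be the sum of the coefficients of $b$ when $j=0$, and zero when $j\geq1$. Fix a vertex $v_0$ of $\sigma$, and let $\mathsf c$ be the cone operator with vertex $v_0$. Thus $\partial\mathsf cb+\mathsf c\partial b=b$ for $j\geq1$, and $\partial\mathsf cb=b-\deg\langle b\rangle v_0$ for $j=0$. For $s\in[0,1]$ define
\[
H_s\langle b;t\rangle=\langle\mathsf cb;t,s\rangle+\langle\mathsf c\partial b;t_1,\dots,t_{j-1},st_j\rangle ,
\]
omitting the second term when $j=0$. Both terms vanish in the cases in the first line of \eqref{Eq relations}. For $t=(t',1)$ the right side is $\langle\mathsf c\partial b;t',s\rangle=H_s\langle\partial b;t'\rangle$. So $H_s$ is an endomorphism of $\widehat\Gamma_\sigma$, with $H_0=0$ and $H_1z=z-(\deg z)\langle v_0\rangle$.

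We now define maps $r:\sigma\to\widehat\Gamma_\sigma$ with $\deg r=1$, compatible with passing to faces. At vertices set $r(v)=\langle v\rangle$. Given $r$ on $\partial\sigma$, extend it to a collar $\partial\sigma\times[0,1]$, whose outer end is $s=1$, by
\[
r(y,s)=\langle v_0\rangle+H_sr(y),
\]
and to the rest of $\sigma$ by the constant $\langle v_0\rangle$. By induction, $\sigma$ has a finite closed cover on each member of which $r(y)$ is a finite sum $\sum\langle b_i;t^i(y)\rangle$ with continuous $t^i$. Since $A$ is a chain map, $\langle b;t\rangle\mapsto[A(b);t]$ is a well defined homomorphism. It turns $r$ into a continuous map $R_0:Y\to\Gamma$ which meets finitely many types and sends $\sigma$ into $\Gamma_\sigma$.

\textbf{Step 2: reducing the number of pieces.} Take $\Gamma'\supseteq R_0(Y)$ and a maximal type $E\subseteq\Gamma'$ as in Remark \ref{Rk topology}. Suppose that $E$ has size greater than $(N+2)^Nd$. Then it has more than $d$ leaves, so $\dim\Delta>d$.

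If $\Delta$ has a free facet, compose $R_0$ with the retraction $\Gamma'\to\Gamma'\setminus E$ given by Lemma \ref{Lemma types}. Otherwise $E$ is an open cell of dimension greater than $\dim Y$. As in the cellular approximation theorem, we perturb $R_0$ inside $E$ so that it misses a point, and then project radially from that point. In both cases only values in $E$ are changed, and the new values lie in $\chi(\Delta)$. If $E$ meets $\Gamma_\sigma$, then $\chi(\Delta)\subseteq\Gamma_\sigma$, because each $[\tau;t]$ of positive level bounds in $\tau$. So $\sigma$ is still mapped into $\Gamma_\sigma$.

After finitely many such steps we obtain a family $R_1$ whose values have at most $Cd$ pieces, counted with multiplicity. If $G$ is finite, take $R=R_1$. The simplicial part of $R(y)$ has bounded coefficients, and all simplices lie in $K_\sigma$, where $\sigma$ is the smallest simplex containing $y$. We assign them to $N$-simplices of $K_\sigma$, and (2) follows from Lemma \ref{Lemma model}(2).

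\textbf{Step 3: integer multiplicities.} If $G=\Z$, the simplicial part of $R_1$ may have large coefficients, and we must correct it. Define a homomorphism $\av$ from $\Gamma$ to the real simplicial $k$-cycles as follows. It is the identity on simplicial cycles, it sends a piece $[\tau;t]$ of level $1$ to $t\,\partial\tau$, and it kills pieces of higher level. By \eqref{Eq relations} these formulas remain valid for boundary values of $t$. So $\av\circ R_1$ is continuous, by Remark \ref{Rk topology}.

Let $\overline A(y)=\sum_v\lambda_v(y)A(v)$, where the $\lambda_v$ are the barycentric coordinates of $Y$. For $y\in\sigma$, the cycle $e(y)=\overline A(y)-\av R_1(y)$ is a real boundary in $K_\sigma$. We choose a continuous $\beta$, with $\beta(y)\in C_{k+1}(K_\sigma;\R)$ for $y\in\sigma$, such that $\partial\beta=e$. This can be done skeleton by skeleton: on $\sigma$, apply a linear right inverse of $\partial$ to $e$, and add a map into the vector space of $(k+1)$-cycles of $K_\sigma$ that corrects the values on $\partial\sigma$. Set
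\[
R(y)=R_1(y)+\sum_{\dim\tau=k+1}\Big(\lfloor\beta_\tau(y)\rfloor\partial\tau+\big[\tau;\beta_\tau(y)-\lfloor\beta_\tau(y)\rfloor\big]\Big).
\]
Each summand is continuous, since $[\tau;0]=0$ and $[\tau;1]=\partial\tau$. The family $R$ meets finitely many types, maps $\sigma$ into $\Gamma_\sigma$, and satisfies $\av R=\overline A$.

We have added at most one piece in each $(k+1)$-simplex of $K_\sigma$. The coefficient of a $k$-simplex in the simplicial part of $R(y)$ differs from its coefficient in $\overline A(y)$ by at most the number of level $1$ pieces in the simplices containing it. So (2) follows again from Lemma \ref{Lemma model}(2).
\end{proof}

\subsection{Corrugations}

\begin{lemma}\label{Lemma corrugation}
Let $x_1,\dots,x_j$ be $b$-Lipschitz functions on a Riemannian manifold, and let $h_0$ be a $\lambda_0$-Lipschitz function. Let $0<\varepsilon\leq\frac14$, $\Lambda\geq1$ and $\lambda_i=\lambda_0\Lambda^i$. There are functions $h,\phi_1,\dots,\phi_j$ and a constant $C'=C'(j,b,\varepsilon)$ such that:
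\begin{enumerate}
\item $h$ is $C'\lambda_j$-Lipschitz, and $h=\pm2$ wherever $\pm h_0\geq2$.
\item If $\lambda_ix_i\in[l,l+1]$ at a point, with $l\in\Z$, then $\lambda_i\phi_i\in[l,l+1]$ there.
\item $|\phi_i(y)-\phi_i(y')|\leq(1-2\varepsilon)^{-1}|x_i(y)-x_i(y')|+C'\Lambda^{-1}\dist(y,y')$.
\item Each $\phi_i$ is locally $C'\Lambda^{-1}$-Lipschitz on $\{|h|<2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi:\R\to[0,1]$ equal $0$ on $(-\infty,\varepsilon]$, equal $1$ on $[1-\varepsilon,\infty)$, and be affine in between. For $u\in[0,1]$ and $v\in\R$, let $\omega(u,v)$ be the value of $\xi$ at the point of $[u-\varepsilon,u+\varepsilon]$ nearest to $v$. Since $\omega(0,v)=0$ and $\omega(1,v)=1$, we can extend $\omega$ to $\R^2$ by
\[
\omega(-u,v)=-\omega(u,v),\qquad\omega(u+2,v)=\omega(u,v)+2 .
\]
It is $(1-2\varepsilon)^{-1}$-Lipschitz in each variable. Let $D(u)=\dist(u,2\Z)$. On the open set $\{|v-D(u)|<\varepsilon\}$, the function $\omega$ is locally independent of $u$. Indeed it equals $\pm\xi(v)$ plus an even integer, and it is locally constant at the points of this set where $u\in\Z$.

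Define recursively
\[
h_i=\frac2\varepsilon\big(h_{i-1}-D(\lambda_ix_i)\big),\qquad\phi_i=\lambda_i^{-1}\omega(\lambda_ix_i,h_{i-1}),
\]
and let $h$ be the truncation of $h_j$ to $[-2,2]$. Then $h_i$ is $C'\lambda_i$-Lipschitz, and $\pm h_{i-1}\geq2$ implies $\pm h_i\geq2$. This gives (1), (2) and (3). Where $|h|<2$ we have $|h_i|<2$ for all $i$, so $|h_{i-1}-D(\lambda_ix_i)|<\varepsilon$. There $\phi_i$ is locally $\lambda_i^{-1}$ times a $2$-Lipschitz function of $h_{i-1}$, which gives (4).
\end{proof}

From now on $c$ and $C$ depend only on $M$ and $G$. Let $\widehat M$ be the double of $M$, with a smooth metric extending that of $M$, and let $\varsigma$ be its reflection. Let $t$ be the signed distance to $\Sigma$, positive inside $M$. Near $\Sigma$ we use normal coordinates $(z,t)$, with $z\in\Sigma$. Embed $\widehat M$ isometrically in some $\R^N$. On a small tubular neighborhood of $\widehat M$ we have the nearest point projection $\Pi$, which is locally almost $1$-Lipschitz. We extend $z$ and $t$ by composing with $\Pi$.

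The first application of Lemma \ref{Lemma corrugation} will let us empty a collar.

\begin{lemma}\label{Lemma collar}
Let $\eta>0$, and let $r>0$ be small enough depending on $M$ and $\eta$. There are $0<a<r/20$ and a $(1+\eta)$-Lipschitz map $\Psi:(M,\Sigma)\to(M,\Sigma)$ with the following properties. It is the identity on $\{t\geq r\}$, maps $\{t\leq r\}$ to itself, and moves points by at most $2r$. Moreover, it is locally $\eta$-Lipschitz on $\Psi^{-1}(\{0<t<10a\})$.
\end{lemma}

\begin{proof}
For small $r$, the metric of $\Sigma\times[0,r]$ is as close as we wish to the product metric. Apply Lemma \ref{Lemma corrugation} there to the $N$ coordinates of $z\in\R^N$, with $h_0=\frac{4t}{\varepsilon r}-2$. Write $\phi=(\phi_1,\dots,\phi_N)$. Let $\zeta(t)$ equal $1$ on $[0,\varepsilon r]$ and decrease affinely to $0$ at $r$. Let $\Pi_\Sigma$ be the nearest point projection to $\Sigma$, and let $\bar h$ be the truncation of $h$ to $[0,1]$. Define $\Psi(z,t)=(z',t')$ by
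\[
z'=\Pi_\Sigma\big(z+\zeta(t)(\phi-z)\big),\qquad t'=10a\,\bar h+(r-10a)(1-\zeta(t)).
\]
Then $t'=0$ on $\Sigma$, and $\Psi=\id$ on $\{t=r\}$, so $\Psi$ extends by the identity.

Choose $\varepsilon$ small, then $\Lambda$ large, and then $a$ so that $a\Lip(h)$ is small. By (2), $\phi-z\to0$ uniformly as $\Lambda\to\infty$. So (3) gives the displacement and Lipschitz bounds. If $0<t'<10a$, then $t<\varepsilon r$ and $0<h<1$. There the last assertion follows from (4).
\end{proof}

The second application provides the hypersurface along which we cut.

\begin{lemma}\label{Lemma wall}
For every small $a>0$ and every integer $\Lambda\geq1$, there are a function $h$ and a map $\Theta$ into $\R^N$, both defined on $B_{ca}(\widehat M)$, such that:
\begin{enumerate}
\item $h$ is locally $C\Lambda^{n-1}/a$-Lipschitz, and $h=\pm2$ where $\pm(t-5a)\geq a/4$.
\item $\Theta$ is locally $C$-Lipschitz, moves points by at most $a/4$, and is the identity where $|t-5a|\geq a/4$.
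\item $\Theta$ is locally $C/\Lambda$-Lipschitz on $\{|h|<2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the barycentric subdivision of a smooth triangulation of $\Sigma$. Sending the barycenter of each $i$-simplex to the $i$-th vertex folds $\Sigma$ onto the simplex $\{u\in[0,\infty)^{n-1}:|u|_1\leq1\}$. Compose with $u\mapsto u|u|_1/|u|_\infty$. We get a map $x:\Sigma\to[0,1]^{n-1}$ which is a bilipschitz homeomorphism on each top simplex, and which sends every simplex onto a union of closed faces of the cube.

Apply Lemma \ref{Lemma corrugation} near $\Sigma$ to $x_1(z),\dots,x_{n-1}(z)$. We take $\varepsilon=\frac14$ and $h_0=\lambda_0(t-5a)$, where $\lambda_0$ is an integer comparable to a large constant times $1/a$. The $\lambda_i$ are integers, so $\phi(z,t)$ lies in every closed face of the cube containing $x(z)$. Hence $\phi=x(z')$ for a unique point $z'=z'(z,t)$ in the smallest closed simplex containing $z$. The map $z'$ is $C$-Lipschitz, it satisfies $\dist(z',z)\leq C/\lambda_0$, and it is locally $C/\Lambda$-Lipschitz on $\{|h|<2\}$.

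Extend $h$ by $\pm2$ away from $\Sigma$, and then to $B_{1/\lambda_0}(\widehat M)$ by composing with $\Pi$. Let $\zeta$ be a $1$-Lipschitz function equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$, and put
\[
\Theta(y)=y+\zeta(h_0)\big((z',5a)-y\big).
\]
Where $\zeta(h_0)\neq0$ we have $|(z',5a)-y|\leq C/\lambda_0$, which gives (2). On $\{|h|<2\}$ we have $\Theta=(z',5a)$, which gives (3).
\end{proof}

\subsection{Proof of the Parametric Coarea Inequality}

Let $\eta$ and $r$ be small compared with $\gamma$, and take $\Psi$ and $a$ from Lemma \ref{Lemma collar}. It is important that the constants $c,C$ below do not depend on $\eta$, $r$ or $a$. Constants that also depend on $\gamma$ are written $c_\gamma,C_\gamma$.

\textbf{Step 1: passing to absolute cycles.} Let $F_1(x)$ be the restriction of $\Psi_\#F(x)$ to the interior of $M$. Then $T(x)=F_1(x)-\varsigma_\#F_1(x)$ is a family of absolute cycles in $\widehat M\subseteq\R^N$ of mass at most $CL$. It is continuous because $\id-\varsigma_\#$ kills the chains supported in $\Sigma$. By Lemma \ref{Lemma collar},
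\begin{equation}\label{Eq collar}
\mass(F_1(x))\leq(1+\eta)^k\mass(F(x)),\qquad\|T(x)\|(\{0<t<10a\})\leq\eta\mass(F(x)).
\end{equation}

\textbf{Step 2: the parameter space.} Let $\delta=c_1a$, where $c_1=c_1(M,G)$ is small. Let $\rho_0=c_\gamma/L$, with $c_\gamma$ so small that Propositions \ref{Prop identify} and \ref{Prop reduce}, applied at scale $\rho_0$ to families of mass $CL$, move points by at most $\delta$.

To prove (3), take $Y,\pi,T^*,\Phi^1,\Phi^2$ from Proposition \ref{Prop reduce} at scale $\rho_0$, and put $d=C_\gamma L^{k+1}\geq\dim Y$. For the other statements, take $Y=X$, $T^*=T$, $d=p$, and let $\pi,\Phi^1,\Phi^2$ be identity maps. In both cases \eqref{Eq reduce} holds.

\textbf{Step 3: a family with few simplices.} Let $\rho$, to be chosen in Step 6, satisfy $\rho\leq c\delta$ and $d\rho^k\leq L$. Let $\Sigma'=\{t=5a\}\cap\widehat M$, and let $\cT$ have mesh
\[
m(y)=\max\big\{\min\{\rho,\rho_0\},\ \rho-\dist(y,B_a(\Sigma'))\big\}.
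\]
So $m=\rho$ on $B_a(\Sigma')$, and $m\leq\rho_0$ outside the closure $W$ of $B_{a+\rho}(\Sigma')$. Apply Proposition \ref{Prop regular} to $T^*$, and write $R(x)$ for the value of the resulting family at $\pi(x)$. It is supported in $B_{2\delta}(\widehat M)$ and has mass at most $CL+Cd\rho^k\leq CL$. By \eqref{Eq reduce} and \eqref{Eq collar},
\begin{equation}\label{Eq R collar}
\|R(x)\|(\{2a<t<7a\})\leq C\eta\mass(F(x))+Cd\rho^k .
\end{equation}

The rounding in Proposition \ref{Prop regular}(1) pulls back to a rounding of $T^*\circ\pi-R$ over $X$. Apply Proposition \ref{Prop identify} to it with $f=\Phi^2$, and call the resulting map $\Phi^3$. Then $\Phi=\Phi^3\Phi^1$ and $\Phi'=\Phi^3\Phi^2$ lie within $2\delta$ of the identity, and
\begin{equation}\label{Eq agree}
\spt\big(\Phi_{x\#}T(x)-\Phi'_{x\#}R(x)\big)\subseteq\Phi'_x(W)\subseteq\{3a<t<7a\}.
\end{equation}

\textbf{Step 4: the cut.} Take $h$ and $\Theta$ from Lemma \ref{Lemma wall} with $\Lambda=\lfloor(ca/\rho)^{\frac1{n-1}}\rfloor\geq1$. Then $h$ oscillates by at most $\frac12$ on each simplex in its domain. So there is a function $u$, affine on each simplex of $\cT$ and injective on the vertices, with $|u-h|\leq1$ on $B_{3\delta}(\widehat M)$. Put
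\[
R_-(x)=R(x)\llcorner\{u<0\}.
\]
The function $u$ is nonconstant on every nondegenerate simplex appearing in a chain $[\tau;t']$. Hence $[\tau;t']\llcorner\{u<0\}$ is continuous in the parameter $t'$, and $R_-$ is continuous by Remark \ref{Rk topology}.

The boundary of $R_-(x)$ is supported in $\{u=0\}$, and each simplex of $R(x)$ meeting this set contributes at most $C\rho^{k-1}$ to its mass. The $N$-simplices involved lie in $B_a(\Sigma')$, so their diameter is comparable to $\rho$. By Proposition \ref{Prop regular}(2),
\begin{equation}\label{Eq slice}
\mass(\partial R_-(x))\leq C\rho^{k-1}\sum_{Q\cap\{u=0\}\neq\emptyset}\nu_Q\leq C\rho^{k-1}(L\rho^{-k}+d)\leq CL\rho^{-1}.
\end{equation}
The support of $\partial R_-(x)$ lies in $\{|h|<2\}$, so Lemma \ref{Lemma wall}(3) gives
\begin{equation}\label{Eq boundary}
\mass(\Theta_\#\partial R_-(x))\leq C\Lambda^{1-k}L\rho^{-1}\leq C_\gamma L\rho^{-\theta}.
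\end{equation}

\textbf{Step 5: definition of $F'$.} Let $\zeta(t)$ equal $1$ for $t\leq8a$, equal $0$ for $t\geq9a$, and be affine in between. On $\widehat M$ put $\widetilde\Phi_x=\id+\zeta(t)(\Phi_x-\id)$. This map is $C$-Lipschitz, and $\widetilde\Phi_{x\#}T(x)=\Phi_{x\#}T(x)$ on $\{t\leq7a\}$. Define
\[
H(x)=\widetilde\Phi_{x\#}T(x)-\Phi'_{x\#}\Theta_\#R_-(x).
\]
This is a continuous family of chains. The chain $\Theta_\#R_-(x)$ is supported in $\{t<6a\}$, and $R(x)-\Theta_\#R_-(x)$ is supported in $\{t>4a\}$. Together with \eqref{Eq agree}, this shows that
\[
H(x)=0\ \text{ on }\{t\leq3a\},\qquad H(x)=\widetilde\Phi_{x\#}F_1(x)\ \text{ on }\{t>7a\}.
\]
In particular $H(x)=F_1(x)$ on $\{t\geq10a\}$. By \eqref{Eq collar} and \eqref{Eq R collar}, its mass in $\{t<10a\}$ is at most $C\eta\mass(F(x))+Cd\rho^k$.

Let $\varrho$ be the map into $M$, defined near $M$, given by $\Pi$ followed by $(z,t)\mapsto(z,\vartheta(t))$. Here $\vartheta=0$ for $t\leq7a$, $\vartheta(t)=t$ for $t\geq10a$, and $\vartheta$ is affine in between. It is locally $C$-Lipschitz. We set
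\[
F'(x)=\varrho_\#H(x).
\]
Then $F'$ is continuous, and $\partial F'(x)=-\varrho_\#\Phi'_{x\#}\Theta_\#\partial R_-(x)$ is supported in $\Sigma$. For $\eta$ small we obtain
\begin{equation}\label{Eq final}
\begin{gathered}
\mass(F'(x))\leq(1+\gamma)\mass(F(x))+Cd\rho^k,\\
\mass(\partial F'(x))\leq C\,\mass(\Theta_\#\partial R_-(x)).
\end{gathered}
\end{equation}

As a relative cycle, $F'(x)$ equals $\Xi_{x\#}F(x)$, where $\Xi_x=\varrho\,\widetilde\Phi_x\Psi$. This is a $C$-Lipschitz map of the pair $(M,\Sigma)$, continuous in $x$. It is the identity on $\{t\geq r\}$, preserves $\{t\leq r\}$, and moves points by at most $Cr$. Join it to the identity linearly in $t$ and along short geodesics in $z$. This gives a homotopy from $F'$ to $F$, and the homotopy formula gives $\cF(F'(x)-F(x))\leq Cr\mass(F(x))$. So (1) holds when $r$ is small.

\textbf{Step 6: choice of $\rho$.} Take $\rho=c_\gamma\min\{1,(L/d)^{1/k}\}$. For $c_\gamma$ small, \eqref{Eq final} and \eqref{Eq boundary} give (2) and
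\[
\mass(\partial F'(x))\leq C_\gamma L\big(1+(d/L)^{\theta/k}\big).
\]
This is (3) when $d=C_\gamma L^{k+1}$, and (3$'$) when $d=p$.

It remains to prove (2$''$) and (3$''$) for finite $G$. Suppose first that $L\leq p^{\frac{n-k-1}{n-1}}$. Then (2) is (2$''$). Also $L\leq p^{\frac{n-k}n}$, so (3$'$) implies (3$''$).

Otherwise take $\rho=c_\gamma p^{-\frac1{n-1}}$, so that $d\rho^k=c_\gamma^kp^{\frac{n-k-1}{n-1}}\leq L$. In Step 4 we now make a flat cut: we take $\Theta=\id$, and $u$ within $C\rho$ of $t-5a$. Step 5 is unchanged, and \eqref{Eq final} gives (2$''$). Since $T^*=T$ is supported in $\widehat M$, every simplex $Q$ with $\nu_Q\neq0$ that meets $\{u=0\}$ lies within $C\rho$ of $\Sigma'$. There are at most $C\rho^{1-n}$ of them. Using $\nu_Q\leq C+n_Q$ in \eqref{Eq slice}, we get
\[
\mass(\partial F'(x))\leq C\rho^{k-1}(\rho^{1-n}+p)\leq C_\gamma p^\theta .
\]
This completes the proof of Theorem \ref{Thm main}. \qed

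\section{Optimality of the boundary estimate}\label{Sec optimal}

In this section the coefficients are $\Z_2$. Let $a(k,n)$ be the fundamental cohomology class, of degree $n-k$, of the space of relative $k$-cycles in the unit $n$-ball. For a cohomology class $\alpha$, let $\mathbb V(\alpha)$ be the infimum of the maximal mass over all families that detect $\alpha$. On classes of degree $j$, write $Sq_i=Sq^{j-i}$. The class
\[
\alpha_m(k,n)=(Sq_{n-k-1})^m\,a(k,n)
\]
has degree $n-k-1+2^m$. Guth \cite[Theorem 2]{Gu} proved that for every $\varepsilon>0$
\begin{equation}\label{Eq Guth}
c(n,\varepsilon)(2-\varepsilon)^{\frac m{k+1}}\leq\mathbb V(\alpha_m(k,n))\leq C(n)\,2^{\frac m{k+1}} .
\end{equation}
For $k=n-1$ the class is a cup power, and the lower bound holds with $\varepsilon=0$ by a theorem of Gromov \cite[Theorem 1]{Gu}.

\begin{proof}[Proof of Theorem \ref{Thm optimal}]
Let $m$ be the largest integer such that $n-k-1+2^m\leq p$ and $C(n)2^{\frac m{k+1}}<L$. Then $2^m\geq c\min\{p,L^{k+1}\}$. By \eqref{Eq Guth}, some family $F$ of mass at most $L$ detects $\alpha_m(k,n)$. Restricting it to the support of a cycle on which this class is nonzero, we may assume that its domain is a finite complex of dimension at most $p$.

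Let $F'$ be as in the statement. Put $z=\partial F'$ and $B=\sup_x\mass(z(x))$. Let $\Cone$ denote the cone with vertex at the origin. The family $F'-\Cone(z)$ consists of absolute cycles, so it can be contracted by homotheties. Hence $\Cone(z)$ also detects $\alpha_m(k,n)$.

Suppose that $k=1$. Then $\Cone(z)$ factors through the space of mod $2$ $0$-cycles in $S^{n-1}$ with an even number of points, at most $B$. With the Fox--Neuwirth cells, this is a finite cell complex of dimension at most $(n-1)B$. So $(n-1)B\geq\deg\alpha_m(1,n)\geq2^m$, as required.

Suppose that $k\geq2$. Restricting $z$ to a hemisphere and projecting gives a continuous family $\bar z$ of relative $(k-1)$-cycles in the unit $(n-1)$-ball, of mass at most $B$. We have
\[
\bar z^*a(k-1,n-1)=\Cone(z)^*a(k,n).
\]
Indeed, on an $(n-k)$-cycle of parameters, both classes give the mod $2$ degree of the $(n-1)$-cycle in $S^{n-1}$ obtained from $z$ by Almgren's gluing construction \cite[Section 1]{Gu}. By naturality of the Steenrod squares, $\bar z$ detects $\alpha_m(k-1,n-1)$. The lower bound in \eqref{Eq Guth} then gives $B\geq c(n,\varepsilon)(2-\varepsilon)^{m/k}$, and we may take $\varepsilon=0$ when $k=n-1$.
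\end{proof}

\end{document}
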